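\documentclass[11pt,letterpaper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\load}{load}

\title{Bin Packing within $O(\log OPT)$ bins by selecting intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Bin packing} asks for the fewest unit bins that hold $n$ items of given sizes.
Rothvoss showed how to find a packing with $OPT+O(\log OPT\cdot\log\log OPT)$ bins, and
Hoberg and Rothvoss removed the $\log\log OPT$ factor. Both proofs combine a partial coloring
theorem from discrepancy theory with repeated modifications of the instance.

We give a short elementary proof of both results, within the running time of the first.
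We round the \emph{positions} that the items occupy in a solution of the Gilmore-Gomory LP.
Once that LP is solved, the only tools are a dimension count at a vertex of a polytope and
the greedy coloring of intervals.
\end{abstract}

\section{Introduction}

An instance of Bin Packing is a list of sizes $s_1,\ldots,s_n\in[0,1]$. The task is to split the
items into as few sets of total size at most $1$ as possible, and we write $OPT$ for the optimum.
The problem is $\mathbf{NP}$-hard, but it can be approximated very well.
Fernandez de la Vega and Lueker~\cite{FL81} obtained $(1+\varepsilon)OPT+O_\varepsilon(1)$ bins in
polynomial time, and a year later Karmarkar and Karp~\cite{KK82} reached $OPT+O(\log^2 OPT)$.

The latter algorithm and its successors round the \emph{Gilmore-Gomory LP}~\cite{GG61}
\begin{equation}\label{eq:LP}
 OPT_f:=\min\{\bm 1^Tx \mid Ax\geq \bm 1,\ x\geq\bm 0\}.
\end{equation}
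The columns of $A$ are the \emph{patterns}, that is, the vectors $p\in\setZ_{\geq0}^n$ with
$s^Tp\leq1$. We think of $p$ as a bin that holds $p_i$ copies of item
$i$.\footnote{Requiring $Ax=\bm 1$, as in \cite{Rot13}, gives the same value, because surplus
copies can be deleted from patterns.} Clearly $OPT_f\leq OPT$.

Karmarkar and Karp need a logarithmic number of rounds. In each round they lose $O(1)$ bins for every
\emph{size class} $(2^{-\ell-1},2^{-\ell}]$, and there are logarithmically many relevant classes. Later work
made the classes of small items cheaper. Rothvoss~\cite{Rot13} glues small items
together until the rows of the constraint matrix are well spread, and then applies the partial coloring algorithm of
Lovett and Meka~\cite{LM12}. This gives $OPT_f+O(\log OPT_f\cdot\log\log OPT_f)$ bins in expected
time $O(n^6\log^5n)$. Hoberg and Rothvoss~\cite{HR17} introduce a layer of containers between
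items and bins and use a whole hierarchy of discrepancy constraints. They obtain
$OPT_f+O(\log OPT_f)$ bins. In this paper we round different variables, for which size classes play no
role.

\section{Outline of the technique}

\subsection*{Positions instead of patterns}

Picture a bin as the interval $[0,1)$, with its items lying side by side. Then every packing gives
item $i$ a subinterval of length $s_i$. Now keep these intervals and forget which bin they came from.
Nothing is lost: if no point is covered more than $k$ times, then the intervals can be colored with $k$
colors so that each color class is disjoint, and each class fits into a bin. So it is enough to choose one interval for every item
while keeping the overlap small.

A solution $x$ of \eqref{eq:LP} makes such a choice fractionally. If we lay out each of its patterns
in $[0,1)$, then every item receives a few candidate intervals of total weight $1$, and
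every point is covered with weight at most $\bm 1^Tx$.

\subsection*{The rounding step}

Suppose that $m$ intervals have fractional weight. We sort their $2m$ endpoints and mark every eighth one.
Then we move to a basic solution that preserves the weight of every item and the coverage of every marked point.
At most $m/2$ weights stay fractional. The coverage of any other point changes by at most $7$,
because only $7$ endpoints lie between consecutive marks. Thus a logarithmic number of rounds, each of constant cost, makes the
choice integral.

The gain over rounding patterns is that a pattern may contain many items, while an interval has
two endpoints whatever its length.

\subsection*{Contribution}

We prove the following. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Given sizes $s_1,\ldots,s_n\in[0,1]$, a packing into at most
\[
 OPT_f+21\log(OPT_f+1)+2
\]
bins can be found in expected time $O(n^6\log^5n)$. The algorithm solves one LP of the
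form~\eqref{eq:LP} approximately, and the rest of it is deterministic and takes time $O(n^6)$.
\end{theorem}

This contains the main theorem of \cite{Rot13}, including its running time, as well as the sharper
bound of \cite{HR17}. The order of the bound is therefore not new. Our contribution is the proof.
The only result that we use without proof is the LP solver that also starts the algorithm of \cite{Rot13}.

\section{Related work}

The closest work is by Doron-Arad~\cite{Dor26}. Building on the recent proof that the
additive gap is unbounded~\cite{OAI26}, he shows a lower bound of $\Omega(\log^*OPT)$; see also
\cite{ST26} for further work on the gap. He also reduces any instance to one with sizes in
$(\frac14,\frac12)$, in such a way that $t$ bins above the LP value in the new instance give at most
$96t+3$ bins above it in the old one. (His LP has $0/1$ patterns.) The Karmarkar-Karp algorithm loses only a
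logarithmic term for such sizes, so composing the two already gives a logarithmic bound without partial coloring.

From that reduction we take the idea of breaking the patterns of a fractional solution at their partial sums.
The reduction goes on to encode the pieces by eight classes of artificial items. It classifies the feasible triples,
constructs a fractional packing of the new instance, and decodes arbitrary packings of it. After that, the grouping
and recursion of \cite{KK82} are still to be done. We observe that the pieces can be rounded directly when they are viewed as
intervals, so that all of these steps disappear.

The remaining ingredients are classical. Variables for an item at a given position appear in the
arc-flow model~\cite{Val99}. Choosing one interval per job with small overlap is the discrete machine
minimization problem~\cite{CGKN04}, and interval coverage is used for lower bounds in \cite{OAI26}.
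Preserving a sparse set of prefix sums in each of logarithmically many rounds is the method that
Bohus~\cite{Boh90} used for permutations. Bansal and Kulkarni~\cite{BK15} combine such rounds with assignment
constraints for flow-time scheduling, and Theorem~\ref{thm:round} is a variant of these arguments.
Our count of fractional variables is that of Lenstra, Shmoys and Tardos~\cite{LST90}.

\section{Preliminaries}

Running times count arithmetic operations. We solve the LP with the algorithm of Plotkin, Shmoys and
Tardos~\cite[Theorem~5.11]{PST95} at relative accuracy $1/n$, in the form quoted in
\cite[Section~6.2]{Rot13}.

\begin{theorem}[\cite{PST95}]\label{thm:LP}
For an instance with $n$ items, a feasible solution $x$ of \eqref{eq:LP} with
$\bm 1^Tx\leq OPT_f+1$ and $|\supp(x)|\leq n$ can be computed in expected time $O(n^6\log^5n)$.
\end{theorem}

Let $\sigma:=\sum_{i=1}^ns_i$. We assume $\sigma>0$, since otherwise one bin suffices. Every feasible
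$x$ satisfies $\sigma\leq s^TAx\leq\bm 1^Tx$, so $\sigma\leq OPT_f$. Call item $i$ \emph{small} if
$s_i\leq\frac1{\sigma+1}$ and \emph{large} otherwise. As in \cite{FL81,KK82}, the small items can wait until the end.

\begin{lemma}\label{lem:small}
A packing of the large items into $k$ bins can be extended in time $O(n^2)$ to a packing of all items
into at most $\max\{k,\sigma+2\}$ bins.
\end{lemma}

\begin{proof}
Insert the small items one by one, and open a bin only when the current item fits nowhere. Suppose that
some bin is opened and that we finish with $k'$ bins. When the last one was opened, each of the others was
filled to more than $1-\frac1{\sigma+1}=\frac{\sigma}{\sigma+1}$. Hence
$(k'-1)\frac\sigma{\sigma+1}\leq\sigma$, which gives $k'\leq\sigma+2$.
\end{proof}

\subsection*{Notation}

We write $[N]=\{1,\ldots,N\}$, and $A_i$ is the $i$th row of $A$. An \emph{interval system} consists of
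nonempty half-open intervals $I_1,\ldots,I_N$ of the form $[a,b)$, not necessarily distinct, and a
partition of $[N]$ into sets $J_i$, one for each item $i$. The intervals $I_j$ with $j\in J_i$ are the
\emph{candidates} of item $i$. A \emph{selection} is a vector $z\in[0,1]^N$ with $\sum_{j\in J_i}z_j=1$
for all $i$. Its \emph{load} at a point $t\in\setR$ is
\[
 \load_z(t):=\sum_{j:\,t\in I_j}z_j .
\]
An entry $z_j$ is \emph{fractional} if $0<z_j<1$. A selection without fractional entries picks exactly one
candidate for every item.

\section{Operations on patterns and intervals}

We need to pass from patterns to intervals, and from intervals back to bins. Neither step costs anything.
In this section all sizes are positive.

\subsection{Cutting}

\begin{lemma}[Cutting Lemma]\label{lem:cut}
Let $x$ be feasible for \eqref{eq:LP} and let $N:=\sum_{p\in\supp(x)}\|p\|_1$. There is a system of
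$N$ intervals in $[0,1)$, in which all candidates of item $i$ have length $s_i$, and a selection $z$
with $\load_z(t)\leq\bm 1^Tx$ for all $t$.
\end{lemma}

\begin{proof}
For each $p\in\supp(x)$, place its $\|p\|_1$ item copies side by side, starting at $0$. Since
$s^Tp\leq1$, they occupy disjoint half-open intervals in $[0,1)$. The interval of a copy of item $i$ becomes a
candidate of $i$ with weight $x_p/(A_ix)\leq x_p$. The candidates of $i$ have total weight
$\sum_pp_ix_p/(A_ix)=1$. A point lies in at most one interval of each pattern, so its load is at
most $\sum_px_p$.
\end{proof}

\subsection{Reassembling}

The way back is the textbook coloring algorithm for interval graphs.

\begin{lemma}[Reassembling Lemma]\label{lem:color}
Suppose that each item $i$ is given one half-open interval of length $s_i$ in $[0,1)$, and that no point
lies in more than $k$ of these intervals, where $k$ is an integer. Then the items can be packed into $k$ bins in time $O(n^2)$.
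\end{lemma}

\begin{proof}
Process the intervals in order of their left endpoints. When we reach $[a,b)$, every earlier interval
that meets it contains the point $a$. So there are at most $k-1$ such intervals, and one of the $k$ bins
has received none of them. Put the item there. In the end the intervals of each bin are disjoint subsets of
$[0,1)$, so their lengths add up to at most $1$.
\end{proof}

\section{The algorithm}

The complete algorithm is as follows.
\begin{enumerate}
\item[(1)] Solve \eqref{eq:LP} for the large items (Theorem~\ref{thm:LP}).
\item[(2)] Cut the patterns into intervals to obtain a selection $z$ (Lemma~\ref{lem:cut}).
\item[(3)] WHILE $z$ has fractional entries DO halve their number (Theorem~\ref{thm:round}).
\item[(4)] Reassemble the selected intervals into bins (Lemma~\ref{lem:color}).
\item[(5)] Insert the small items (Lemma~\ref{lem:small}).
\end{enumerate}

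\subsection{Finding a partial rounding}

Step (3) works for any interval system and never looks at the item sizes.

\begin{theorem}\label{thm:round}
Let $z\in[0,1]^N$ be a selection with $m>0$ fractional entries. In time $O(N+m^3)$ one can find a
selection $y$ with at most $m/2$ fractional entries such that
\[
 |\load_y(t)-\load_z(t)|\leq7\qquad\text{for all }t\in\setR.
\]
\end{theorem}

\begin{proof}
Let $F:=\{j\mid0<z_j<1\}$, and let $e_1\leq\cdots\leq e_{2m}$ be the endpoints of the intervals $I_j$ with
$j\in F$, listed with multiplicity. Put $T:=\{e_8,e_{16},e_{24},\ldots\}$, so that $|T|\leq m/4$.
Let $P$ be the polytope of all $y\in[0,1]^N$ with
\begin{equation}\label{eq:P}
 y_j=z_j\ \ (j\notin F),\qquad
 \sum_{j\in J_i}y_j=1\ \ (\text{all }i),\qquad
 \load_y(t)=\load_z(t)\ \ (t\in T).
\end{equation}
It contains $z$. We claim that any vertex $y$ of $P$ will do.

\emph{Fractional entries.} Let $F'\subseteq F$ index the fractional entries of $y$. A set $J_i$ that meets $F'$
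meets it at least twice, because its entries sum to $1$. Hence at most $|F'|/2+m/4$ of the equations
\eqref{eq:P} involve a variable from $F'$. If $|F'|$ were larger than this number, the homogeneous version
of \eqref{eq:P} would have a solution $d\neq\bm 0$ supported on $F'$. Then $y\pm\varepsilon d\in P$ for
small $\varepsilon>0$, which is impossible at a vertex. So $|F'|\leq|F'|/2+m/4$, that is, $|F'|\leq m/2$.

\emph{Loads.} Consider the difference
\[
 D(t):=\load_y(t)-\load_z(t)=\sum_{j\in F:\,t\in I_j}(y_j-z_j).
\]
Fix $t$, and let $t_0$ be the largest point of $T$ with $t_0\leq t$. If there is none, take any
$t_0<\min\{t,e_1\}$. In both cases $D(t_0)=0$. The indices $r$ with $e_r\in(t_0,t]$ are consecutive and
include no multiple of $8$, so there are at most $7$ of them. An interval $[a,b)$ that contains exactly one of $t_0$ and $t$ has an
endpoint in $(t_0,t]$. Therefore at most $7$ indices $j\in F$ contribute to $D(t)-D(t_0)$, each by
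at most $1$ in absolute value. This gives $|D(t)|\leq7$.

\emph{Time.} A vertex is reached from $y:=z$ in the usual way. Maintain a basis of the space $W$ of
homogeneous solutions of \eqref{eq:P} that are supported on the fractional entries of $y$. At the start only
$m$ variables and at most $3m/4$ equations matter, so Gaussian elimination finds a basis in time $O(m^3)$.
While $W\neq\{\bm 0\}$, move $y$ along a basis vector until a fractional entry reaches $0$ or $1$. For
each entry that does so, update the basis by a pivot step in time $O(m^2)$. This happens at most once per entry,
and when $W=\{\bm 0\}$ the point $y$ is a vertex.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n'$ be the number of large items. If $n'=0$, then Lemma~\ref{lem:small} suffices, so let $n'\geq1$.
Large items have size above $\frac1{\sigma+1}$. Hence $n'\leq\sigma(\sigma+1)$, and every pattern $p$ of large
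items has $\|p\|_1\leq\sigma+1$. Removing the small items does not increase the value of \eqref{eq:LP}.
So step (1) returns a solution $x$ with $\bm 1^Tx\leq OPT_f+1$ and at most $n'$ patterns.
Step (2) turns it into a selection of maximum load at most $OPT_f+1$ on
\[
 N\leq n'(\sigma+1)\leq(\sigma+1)^3\leq(OPT_f+1)^3
\]
intervals.

The $r$th round of step (3) starts with at most $N/2^{r-1}$ fractional entries. It starts with at least two,
since a selection cannot have exactly one. Hence there are at most $\log N$ rounds, and each raises the maximum
load by at most $7$. We end with one interval for each large item, and no point is covered more than
\[
 OPT_f+1+7\log N\ \leq\ OPT_f+1+21\log(OPT_f+1)
\]
times. By Lemma~\ref{lem:color}, step (4) uses at most this many bins. By Lemma~\ref{lem:small}, step (5) either
opens no further bin or ends with at most $\sigma+2\leq OPT_f+2$ bins. This proves the bound.

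Step (1) takes expected time $O(n^6\log^5n)$. In step (3) the number of fractional entries decreases
geometrically, so all rounds together take time $O(N^3)$. This is $O(n^6)$, because
$N\leq n'(\sigma+1)\leq n(n+1)$. Steps (2), (4) and (5) take time $O(n^2)$.
\end{proof}

\section{Remarks}

Randomness can enter only through the LP solver. If step (1) uses the ellipsoid-based solver of \cite{KK82} instead,
the whole algorithm is deterministic and still runs in polynomial time.

Eisenbrand, P\'alv\"olgyi and Rothvoss~\cite{EPR13} showed that a loss of $\Omega(\log^2n)$ can be forced on
algorithms that buy only patterns from $\supp(x)$ and put each item into its own slot of at least the same size.
This does not apply here, because a bin built in step (4) may combine pieces of many different patterns.

Iterating Theorem~\ref{thm:round} changes every load by at most $7\log N$. For general interval systems this
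has the right order. Given permutations $\pi_1,\pi_2,\pi_3$ of $[n]$, give item $i$ the two candidates
\[
 [\pi_1(i),\,2n+2-\pi_2(i))\qquad\text{and}\qquad[2n+1+\pi_3(i),\,3n+2),
\]
each with weight $\frac12$. An integral selection colors $i$ with $+1$ if it picks the first candidate, and with $-1$ otherwise.
For $k\in[n]$, the load changes at the points $k$, $2n+1-k$ and $2n+1+k$ are, up to sign, half the color sums
of the sets $\{i\mid\pi_\ell(i)\leq k\}$ for $\ell=1,2,3$. For the permutations of Newman, Neiman and
Nikolov~\cite{NNN12}, every coloring makes some such sum $\Omega(\log n)$ in absolute value.
This limits only the rounding step in its general form. It is not a lower bound on the integrality gap of
\eqref{eq:LP}.

\end{document}
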